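# Gain Clamping and the Number of Lasing Modes in Chaotic Cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mode competition in a chaotic cavity with $\nu$ small holes is treated without expansion in the field intensity. The spatial hole burning equations for Gaussian modes obey an exact sum rule, which decides in closed form which modes can ever lase. The number of excited modes does not grow as a power of the pumping rate, as the third-order theory predicts. For lossless walls it saturates at a universal distribution, with mean between $\nu+2$ and $\nu+3$. A cavity with one hole ends up with at least three modes, and with exactly three with probability $\pi/6$. For two holes the mean is $e^2-e$. We also obtain the distribution at any finite pumping rate, the logarithmic approach to saturation, and the effect of absorbing walls.

## I. INTRODUCTION

How many modes of a resonator can lase together is an old question [1], which has taken a statistical form in the study of random and wave-chaotic lasers [2]. In a homogeneously broadened medium several modes coexist because they deplete the inversion at different places, a mechanism known as spatial hole burning. In a chaotic cavity the depletion pattern is a speckle, so the answer should not depend on the shape of the walls.

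Misirpashaev and Beenakker [3] considered a cavity that leaks through $\nu$ holes smaller than the wavelength. They expanded the gain saturation to first order in the intensities (third order in the field) and found for the mean number of excited modes

$$\langle N\rangle=(\nu+2)^{\nu/(\nu+2)}\langle N_{nc}\rangle^{2/(\nu+2)},\qquad \langle N\rangle\gg1. \tag{1}$$

Here $N_{nc}$ is the number of modes that would lase without competition. Hackenbroich [4] extended the approach to overlapping resonances. Zaitsev [5] confirmed the power law with random matrices and studied the fluctuations numerically. Both used the same expansion, and Ref. [5] lists its removal as an open task.

Numerical calculations to all orders for particular random lasers show that the number of modes saturates with increasing pump [6]. The closest analytical work is the single-pole approximation of Ge, Chong, and Stone [7], applied to chaotic cavities by Cerjan *et al.* [8]. It replaces the saturation equations by a linear system for the intensities and predicts "gain clamping," meaning that all modes beyond a certain one remain dark at any pump. To our knowledge, neither the exact clamping condition for chaotic modes nor the resulting statistics of $N$ has been found.

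Here we obtain both, starting from the unexpanded equations of Ref. [3]. The regime of Eq. (1) turns out to lie outside the range of the expansion from which it was derived. For one hole and $\langle N_{nc}\rangle=10^3$, Eq. (1) gives 144 modes, whereas the full equations give fewer than four on average. The exact clamping condition also differs from that of the single-pole approximation, which allows single-mode operation at all pumping rates in more than half of the one-hole cavities. In the full equations this never happens.

Section II treats a single cavity, and Section III the statistics of an ensemble. In Section IV we prove that the spatial self-averaging used in these two sections holds uniformly in the pumping rate. Section V deals with absorbing walls, and Section VI contains the conclusions.

## II. THRESHOLDS OF COMPETING MODES

We keep $M\ge3$ well-resolved modes of a cavity of volume $V$, with loss rates $\gamma_i$ and intensity patterns $X_i(\vec r)=|\psi_i(\vec r)|^2$ of unit mean. The photon numbers $n_i$ and the inversion density $\mathcal N$ obey the rate equations [1,3]

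$$\dot n_i=-\gamma_in_i+W_in_i\int d\vec r\,X_i\mathcal N,\qquad \dot{\mathcal N}=R_p/V-w\mathcal N-\mathcal N\sum_jW_jn_jX_j .$$

Here $R_p$ is the pumping rate, $w$ the nonradiative decay rate, and $W_i$ the rate of stimulated emission. Let $\varepsilon$ be $R_p$ in units of the rate at which the peak gain equals the mean leakage $\gamma_0$. Without competition, mode $i$ would start to lase at $\varepsilon=t_i\equiv\varepsilon\gamma_iw/W_iR_p$. We order the modes so that $0<t_1<t_2<\cdots$.

In the steady state the inversion is reduced by a factor $1+Q$, where $Q=\sum_jI_jX_j$ and $I_j=W_jn_j/w$. It is convenient to define

$$u=1/\varepsilon,\qquad p_j=I_j/\varepsilon,\qquad S=u+\sum_jp_jX_j,\qquad h_i=\overline{X_i/S},$$

where the bar denotes the volume average. The ratio of saturated gain to loss for mode $i$ is $h_i/t_i$. A steady state in which no dark mode grows therefore satisfies

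$$p_i\ge0,\qquad h_i\le t_i,\qquad p_i(t_i-h_i)=0. \tag{2}$$

Multiplying $h_i$ by $p_i$ and summing gives the energy balance

$$\sum_it_ip_i=1-uG,\qquad G\equiv\overline{1/S}. \tag{3}$$

The quantity $G$ is the mean saturated inversion, in the same units as the thresholds.

As in Ref. [3], the modes are independent Gaussian random waves [9]. In a large cavity the volume average then becomes an average $E[\cdots]$ over independent variables $X_i$ with density

$$\rho(X)\propto X^{1/\theta-1}e^{-X/\theta},\qquad\theta=2/\beta .$$

Real modes, the case of Ref. [3], have $\beta=1$. We also allow $\beta=2$, for broken time-reversal symmetry. We use the Gaussian average from now on and justify it in Section IV.

We first record why the usual expansion fails. For $\beta=1$, the third-order intensities of Ref. [3] add up to

$$\overline Q=\frac{N-\sum_{l\le N}t_l/\varepsilon}{N+2}.$$

In the regime of Eq. (1) one has $N\gg1$ and $t_l\ll\varepsilon$ for all excited modes. Hence $\overline Q\to1$, while the expansion requires $Q\ll1$.

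We therefore work with Eq. (2) as it stands. It is the condition for a maximum, over $p_i\ge0$, of the concave function

$$\Phi(p)=E[\ln S]-\sum_it_ip_i. \tag{4}$$

A maximum exists because $\Phi\le\ln(u+\sum p_i)-\sum t_ip_i\to-\infty$ at large $p$. For $\beta=2$ the same optimization is familiar from power allocation among transmitting antennas [10]. Existence and uniqueness follow from standard convexity arguments, which we include because they also give the dependence on the pump.

Let primes denote a second solution, at $u'$. Averaging $(S-S')(1/S-1/S')$ gives

$$(u-u')(G-G')+\sum_i(p_i-p_i')(h_i-h_i')=-E\!\left[\frac{(S-S')^2}{SS'}\right]. \tag{5}$$

By Eq. (2), each term of the sum equals $p_i(t_i-h_i')+p_i'(t_i-h_i)\ge0$. For $u=u'$ it follows that $S=S'$, so the solution is unique. For $u\ne u'$ the right-hand side is negative, so $G$ increases strictly with $\varepsilon$. The $p_i$ are bounded by Eq. (3), and uniqueness then implies that they and $G$ are continuous in $\varepsilon$. Since $G\le\varepsilon$, the function $G(\varepsilon)$ starts from zero.

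The density $\rho$ satisfies $\theta\,(X\rho)'=(1-X)\rho$. Integration by parts gives $E[(X-1)f(X)]=\theta E[Xf'(X)]$, which is Stein's identity for the gamma distribution. With $f=1/S$ it becomes

$$G-h_i=\theta\,p_i\,E[X_i/S^2]. \tag{6}$$

If $p_i>0$, then $t_i=h_i<G$. If $p_i=0$, then $G=h_i\le t_i$. Thus *mode $i$ lases if and only if $t_i<G(\varepsilon)$.* The modes switch on in the order of the $t_i$ and never switch off.

Now sum Eq. (6) over $i$ and use $\sum_ip_iX_i=S-u$. With the notation $z_+=\max(z,0)$, the result is the exact sum rule

$$\mathcal D(G)\equiv\sum_i\Bigl(1-\frac{t_i}{G}\Bigr)_+=\theta\left(1-\frac{uE[S^{-2}]}{G}\right). \tag{7}$$

The right-hand side is less than $\theta$. The function $\mathcal D(G)$ increases strictly for $G>t_1$ and tends to $M>\theta$. Hence $G(\varepsilon)$ is bounded and has a finite limit $G_\infty$ as $\varepsilon\to\infty$.

To find this limit, let $u\to0$ along a sequence for which $p\to p^*$. By Eq. (3), $p^*\neq0$. Put $S^*=\sum_ip_i^*X_i$. Fatou's lemma gives $E[1/S^*]\le G_\infty<\infty$. Far enough along the sequence $S\ge S^*/2$, so that

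$$u/S^2\le1/S\le2/S^*.$$

Because $u/S^2\to0$ pointwise, dominated convergence gives $uE[S^{-2}]\to0$. Equation (7) then reduces to

$$\mathcal D(G_\infty)=\theta. \tag{8}$$

Mode $n$ is eventually excited precisely when $t_n<G_\infty$, that is, when $\mathcal D(t_n)<\theta$. We arrive at the exact clamping criterion: *mode $n$ lases at sufficiently strong pumping if and only if*

$$\boxed{\;\Delta_n\equiv\sum_{l<n}\Bigl(1-\frac{t_l}{t_n}\Bigr)<\frac2\beta\;} \tag{9}$$

Each term is less than one, so a cavity with real modes always reaches at least three modes. The physical reason is that one real mode vanishes on surfaces and two vanish together on lines. The inversion left there makes $G$ grow without bound until a third mode appears.

The same identities control finite pumping rates. The Cauchy–Schwarz inequality gives $E[S^{-2}]\ge G^2$, which we insert in Eq. (7). It also gives $E[X_i/S^2]\ge h_i^2$, so Eq. (6) implies for every excited mode

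$$G-t_i\ge\theta\,p_it_i^2. \tag{10}$$

Dividing by $t_i$, summing, and using Eq. (3), we obtain the two bounds

$$\sum_i\Bigl(1-\frac{t_i}G\Bigr)_+\;\le\;\theta\Bigl(1-\frac G\varepsilon\Bigr)\;\le\;\sum_i\Bigl(\frac G{t_i}-1\Bigr)_+. \tag{11}$$

At the threshold $\varepsilon_n$ of mode $n$ one has $G=t_n$. For every mode that satisfies Eq. (9), therefore,

$$1-\frac{\Delta_n'}\theta\;\le\;\frac{t_n}{\varepsilon_n}\;\le\;1-\frac{\Delta_n}\theta,\qquad\Delta_n'\equiv\sum_{l<n}\Bigl(\frac{t_n}{t_l}-1\Bigr). \tag{12}$$

These bounds place the two earlier theories on opposite sides of the exact answer. The third-order theory [3] gives $t_n/\varepsilon_n=(1+\Delta_n/\theta)^{-1}$, so it underestimates every threshold beyond the first. The single-pole equations [7,8], with the Gaussian overlaps $E[X_iX_j]=1+\theta\delta_{ij}$, read

$$\varepsilon/t_i-1=\sum_j(1+\theta\delta_{ij})I_j .$$

Setting $I_n=0$ gives $t_n/\varepsilon_n=1-\Delta_n'/\theta$, the left-hand side of Eq. (12). That approximation thus yields an upper bound on the thresholds, and it clamps too early. For real modes it permits only one mode whenever $t_2\ge3t_1$.

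## III. DISTRIBUTION OF THE NUMBER OF EXCITED MODES

In this section the walls are lossless. Following Ref. [3], the $t_i$ (before ordering) are independent, and each is a positive definite quadratic form $q_i$ in the $\beta\nu$ real Gaussian amplitudes of the mode at the holes. For equal holes this is the $\chi^2$ distribution. Put $a=\beta\nu/2$. If $\phi$ denotes the standard Gaussian density, then

$$F_i(t)\equiv\mathrm{Prob}(t_i<t)=t^a\int_{q_i(v)<1}d^{2a}v\;\phi(\sqrt t\,v).$$

Hence $F_i(t)/t^a$ decreases with $t$, starting from a finite value $b_i$ at $t=0$.

We first derive a bound that holds for any $M$ and any gain profile. Condition on the identity of the $(n+1)$th mode, on its threshold $t$, and on the set of modes below it. The $n$ ratios $y_l=t_l/t$, taken without regard to order, are then independent, and

$$\mathrm{Prob}(y_l<y)=F_l(yt)/F_l(t)\ge y^a .$$

So the variables $1-y_l$ are stochastically larger than independent variables $Z_l$ with

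$$\mathrm{Prob}(Z_l>z)=(1-z)^a,\qquad0\le z\le1.$$

The criterion (9) now gives, at every pumping rate,

$$\mathrm{Prob}(N>n)\le\Pi_n\equiv\mathrm{Prob}(Z_1+\dots+Z_n<\theta). \tag{13}$$

Next we take the many-mode limit. The relative sizes of the holes are fixed, and no single $b_i$ is a finite fraction of $B=\sum_ib_i$. In Ref. [3], $B$ is of the order of the number of modes under the gain line. We measure the pump by $x=B\varepsilon^a$. At fixed $x$ each $F_i(\varepsilon)$ tends to zero, while $\langle N_{nc}\rangle=\sum_iF_i(\varepsilon)\to x$. By the Poisson limit theorem, the points $Bt_i^a$ become a Poisson process of unit density.

For this process, $\tau=Bt_{n+1}^a$ has density $\tau^ne^{-\tau}/n!$. Given $\tau$, the $n$ lower points are uniform on $(0,\tau)$. The unordered ratios $y_l=t_l/t_{n+1}$ are therefore independent of $\tau$ and of each other, with density $ay^{a-1}$.

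Equation (2) is invariant under a common rescaling of $t_i$, $\varepsilon$, and $1/p_i$. Consequently $r=t_{n+1}/\varepsilon_{n+1}$ depends only on the $y_l$. It is zero if $\sum_l(1-y_l)\ge\theta$. Otherwise it is positive and is fixed, together with $I_1,\dots,I_n$, by the threshold conditions $r=E[1/(1+Q)]$ and $ry_l=E[X_l/(1+Q)]$. Explicitly,

$$r=\int_0^\infty\! ds\,e^{-s}\prod_{j=1}^n(1+\theta sI_j)^{-1/\theta},\qquad ry_l=\int_0^\infty\!\frac{ds\,e^{-s}}{1+\theta sI_l}\prod_{j=1}^n(1+\theta sI_j)^{-1/\theta}.$$

Since $N>n$ is equivalent to $\tau<xr^a$, the distribution at an arbitrary pumping rate is

$$\mathrm{Prob}(N>n)=\int_{[0,1]^n}\prod_{l=1}^n\bigl(ay_l^{a-1}dy_l\bigr)\int_0^{x\,r(y)^a}\!d\tau\,\frac{\tau^ne^{-\tau}}{n!}. \tag{14}$$

Inserting the bounds (12) for $r$, cut off at zero, gives upper and lower bounds with elementary integrands.

As $x\to\infty$, the inner integral increases to one wherever $r>0$. The bound (13) is then attained, and the saturated number of modes $N_\infty$ has the distribution

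$$\boxed{\;\mathrm{Prob}(N_\infty>n)=\mathrm{Prob}\bigl(Z_1+\dots+Z_n<2/\beta\bigr)\;} \tag{15}$$

Thus $N_\infty$ is distributed as the number of steps that a random walk with increments $Z_l$ needs to reach $2/\beta$. This law does not depend on the shape or volume of the cavity, the gain profile, or the sizes of the holes.

The mean step is $1/(a+1)$. By Wald's identity [11], $\langle N_\infty\rangle/(a+1)$ equals $\theta$ plus the mean overshoot. If the last step starts at a distance $d$ from $\theta$, its overshoot is distributed as $(1-d)Z$. The mean overshoot therefore lies strictly between $0$ and $1/(a+1)$. Since $\theta(a+1)=\nu+2/\beta$, we find

$$\boxed{\;\nu+2/\beta<\langle N_\infty\rangle<\nu+2/\beta+1\;} \tag{16}$$

By Eq. (13), the upper bound also applies to $\langle N\rangle$ for any $M$ and any $\varepsilon$. This rules out the power law (1) for the unexpanded equations.

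Several cases can be evaluated explicitly.

*Real modes, one hole.* Here $Z=1-U^2$, with $U$ uniform on $(0,1)$. Hence $\mathrm{Prob}(N_\infty\le n)$ is the volume of the part of the unit $n$-cube within distance $\sqrt{n-2}$ of a corner. For $n=3$ this is an octant of the unit ball. For $n=4$ it is an orthant of volume $\pi^2/8$, minus four disjoint caps of volume $\pi^2/16-\pi/6$ each. We obtain

$$\mathrm{Prob}(N_\infty=3)=\frac\pi6\approx0.524,\qquad\mathrm{Prob}(N_\infty=4)=\frac\pi2-\frac{\pi^2}8\approx0.337,$$

and $3.61<\langle N_\infty\rangle<4$. The single-pole approximation would instead give permanent single-mode operation with probability $\mathrm{Prob}(t_1/t_2\le1/3)=3^{-1/2}\approx0.58$.

*Real modes, two holes.* The steps are uniform, and the classical distribution of a sum of uniform variables [11] gives

$$\mathrm{Prob}(N_\infty>n)=\frac{2^n-n}{n!},\qquad\langle N_\infty\rangle=e^2-e\approx4.67 .$$

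*Complex modes, one hole.* The steps are again uniform, but the level is $1$. Then $\mathrm{Prob}(N_\infty>n)=1/n!$ and $\langle N_\infty\rangle=e$.

For real modes, saturation is approached slowly, because the third threshold can be exponentially high. To show this we take $n=2$, label the two excited modes so that $I_1\ge I_2$, and define

$$J_k=\sqrt{I_1I_2}\;E[(1+Q)^{-k}]=\int\frac{d^2v}{2\pi}\,\frac{\exp(-v_1^2/2I_1-v_2^2/2I_2)}{(1+v_1^2+v_2^2)^k}.$$

Then $r=J_1/\sqrt{I_1I_2}$, and the sum rule (7) gives $y_1+y_2=2J_2/J_1$. Each $J_k$ lies between its values at $I_1=I_2$ and at $I_1=\infty$. At both ends $J_2\to\frac12$ and $J_1=\frac12\ln I_2+O(1)$ as $I_2\to\infty$. Therefore, uniformly in $I_1$,

$$(y_1+y_2)\ln I_2\to2\qquad(I_2\to\infty). \tag{17}$$

Conversely, $y_2\to0$ forces $I_2\to\infty$. Indeed, the inequalities $1+I_1X_1\le1+Q\le(1+I_1X_1)(1+I_2X_2)$ imply $y_2\ge E[X_2/(1+I_2X_2)]$.

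It remains to relate $I_2$ to $r$. Restricting the average that defines $r$ to $I_1X_1\le1$ and $I_2X_2\le1$ gives $r\ge c\,[(1+I_1)(1+I_2)]^{-1/2}$, with a numerical constant $c>0$. Equation (3) gives $1+I_1\le1/(ry_1)$. Together with $I_1\ge I_2$, these yield

$$I_2/J_1\le1/r\le(1+I_2)/(c^2y_1). \tag{18}$$

Put $L=a^{-1}\ln x$. Except on an event whose probability is exponentially small in $\sqrt L$, we have $|\ln\tau|\le\sqrt L$ and $y_1,y_2\ge e^{-\sqrt L}$. The condition $N\le2$ then reads $\ln(1/r)\ge L+O(\sqrt L)$. By Eqs. (17) and (18), it holds if $y_1+y_2<(2-\delta)/L$ and fails if $y_1+y_2>(2+\delta)/L$, for any fixed $\delta>0$ and large $L$. Since $\mathrm{Prob}(y_1+y_2<\eta)=\eta^{2a}\,\Gamma(1+a)^2/\Gamma(1+2a)$ for $\eta\le1$, we conclude that

$$\mathrm{Prob}(N\le2)\simeq\frac{\Gamma(1+\nu/2)^2}{\Gamma(1+\nu)}\left(\frac\nu{\ln x}\right)^{\nu},\qquad x\to\infty. \tag{19}$$

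For one hole this is $\pi/(4\ln x)$. Because $N_\infty\ge3$, the probability (19) is also a lower bound on $\langle N_\infty\rangle-\langle N\rangle$.

## IV. EFFECTS OF FINITE CAVITY SIZE

At strong pumping $1/S$ is nearly singular at the common zeros of the excited modes, and many dark modes could profit from the inversion left there. The replacement of volume averages by Gaussian averages therefore needs more justification than in the third-order theory.

We return to Eq. (2) with true volume averages. The $\psi_i$ are independent centered Gaussian fields, each with $\beta$ independent, identically distributed real components of constant variance. As in Ref. [3], they are taken to be independent of the thresholds. Let $c_i(\vec r,\vec r\,')$ be the normalized correlation function, and define

$$\kappa=\max_iV^{-2}\iint d\vec r\,d\vec r\,'\,c_i^2(\vec r,\vec r\,').$$

For three-dimensional random waves of wavelength $\lambda$ in a cavity of size $D$, $\kappa$ is of order $(\lambda/D)^2$. We will show that *in the many-mode limit with $\kappa\to0$, the distribution of $N$ converges to Eq. (14) uniformly in $x$.* No relation between $M$, $\kappa$, and the pumping rate is required.

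Choose units with $B=1$. Equation (14) is continuous on $0\le x\le\infty$, so it suffices to consider sequences with $u\to u^*\in[0,\infty]$. By Skorokhod's representation theorem, we may assume that the ordered thresholds converge almost surely to the points $t_i^*$ of the Poisson process. We condition on all thresholds and first take $u^*<\infty$.

Let $p^*$, $G^*$, and $n$ be the intensities, the mean inversion, and the number of excited modes found in Section II for $t^*$ and $u^*$. The case $u^*=0$ is included as the limit constructed there. In that case $X_i/S\le2X_i/S^*$, which is integrable, so Eq. (2) passes to the limit. If $p_i^*=0$, then $t_i^*\ge h_i=G^*$. If $p_i^*>0$, then $t_i^*<G^*$ by Eq. (10).

Almost surely $G^*<t_{n+1}^*$. For $u^*>0$ this is because $\varepsilon_{n+1}$ has no atoms at finite values, and for $u^*=0$ because $\Delta_{n+1}=\theta$ has probability zero.

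We need a law of large numbers. Let $f(X_1,\dots,X_k)$ be square integrable. It is even in the Gaussian amplitudes, so its Hermite expansion has no linear terms. By Mehler's formula, its covariance at two points is at most $\mathrm{Var}(f)\max_{i\le k}c_i^2$. It follows that

$$\mathrm{Var}(\overline f)\le k\kappa\,\mathrm{Var}(f).$$

By truncation, $\overline f\to E[f]$ in the mean for every integrable $f$.

Now keep only the lowest $n$ modes. The concave function $\overline{\ln S}-\sum_{i\le n}t_ip_i$ converges in probability, at each $p\in(0,\infty)^n$, to the function (4) at $u^*$ and $t^*$. The latter is strictly concave and is stationary at the interior point $p^*$. For random concave functions, pointwise convergence in probability implies convergence of the maximizers to a unique maximizer of the limit [12]. With probability tending to one, the restricted problem therefore has a solution $p$ with positive components, and $p\to p^*$.

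The ratio of $S$ to $u+\sum_ip_i^*X_i$ then tends to one uniformly in $\vec r$. The reciprocal of the latter converges in the mean to the integrable function $1/(u^*+\sum_ip_i^*X_i)$. The law of large numbers gives

$$\overline{1/S}\to G^*,\qquad h_j\to G^*<t_j^*\quad\text{for each fixed } j>n .$$

For any fixed $T$, the finitely many remaining modes with $t_j\le T$ are thus strictly below threshold, with probability tending to one.

The modes with $t_j>T$ require a uniform estimate. For $j>n$, the pattern $X_j$ is independent of $S$. Jensen's inequality with weight $1/S$ bounds the conditional mean of $h_j^m$ by $E[X^m](\overline{1/S})^m$, for $m\ge1$. Since $\sum_jF_j(t)\le t^a$, integration by parts gives, for $m>a$,

$$\Bigl\langle\sum_{t_j>T}t_j^{-m}\Bigr\rangle\le\frac m{m-a}\,T^{a-m}.$$

We apply Markov's inequality and average over the thresholds. The probability that $\overline{1/S}\le H$ and that one of these modes has $h_j\ge t_j$ is at most

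$$E[X^m]\,H^m\,\frac m{m-a}\,T^{a-m}.$$

Choosing first $H$ and then $T$ large makes the total probability of failure arbitrarily small.

The restricted solution therefore solves the full problem, with strict inequality for every dark mode. Equation (5) also holds for volume averages, so any other solution has the same $S$ and the same dark modes. It then has the same $p$, because the matrix $\overline{X_iX_j}\to1+\theta\delta_{ij}$ of the first $n$ modes is nonsingular. Hence $N=n$ with probability tending to one.

For $u^*=\infty$ the same estimates apply with $n=0$ and $G^*=0$. This completes the proof. With Gaussian averages in place of volume averages, the argument also justifies the passage to the Poisson limit in Section III.

## V. EFFECTS OF ABSORBING WALLS

A uniform wall loss $\gamma_*$ changes the statistics of the $t_i$, but all results of Section II remain valid. We use the Gaussian average and consider real modes and equal holes, with a Lorentzian gain line of half-width $\Omega$ and mode spacing $\delta\omega_0$.

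All thresholds now exceed $t_*=\gamma_*/\gamma_0$, which we take to be small. The mean number of thresholds below $t_*(1+z)$, for $z\ll1$, was computed in Ref. [3]. It equals $Kz^b$, with

$$b=\frac{\nu+1}2,\qquad K=\frac{\sqrt\pi\,(\nu/2)^{\nu/2}}{\Gamma(3/2+\nu/2)}\,\frac\Omega{\delta\omega_0}\,t_*^{\nu/2}.$$

Consider $K\gg1$. On the scale $z\sim K^{-1/(b+1)}\ll1$ the number of thresholds is large. It is a sum of independent indicators, so its variance does not exceed its mean and its relative fluctuations vanish.

Write $G=t_*(1+z)$. The left-hand side of Eq. (11) becomes $Kz^{b+1}/(b+1)$. It cannot exceed $2$, which confines $z$ to the scale just mentioned. The right-hand side of Eq. (11) differs from the left by a factor between $1$ and $1+z$. The two bounds therefore coincide to leading order, and for fixed $\varepsilon/t_*>1$ we have

$$\frac{Kz^{b+1}}{b+1}\simeq2\Bigl(1-\frac{t_*}\varepsilon\Bigr).$$

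The number of excited modes is $Kz^b$, or

$$N\simeq K^{2/(\nu+3)}\left[(\nu+3)\Bigl(1-\frac{\gamma_*}{\varepsilon\gamma_0}\Bigr)\right]^{(\nu+1)/(\nu+3)}. \tag{20}$$

Absorption raises the number of modes because it makes the lowest thresholds nearly equal. A power law reappears, but in the wall loss, while the dependence on the pump still saturates. The condition $K\gg1$ is compatible with $\gamma_*\ll\gamma_0$. Unlike in the third-order theory, the latter inequality alone does not make $N$ independent of $\gamma_*$.

## VI. CONCLUSION

We have determined which modes lase in a chaotic cavity when spatial hole burning is included to all orders. The sum rule (7) leads to the exact criterion (9), and the bounds (12) place the thresholds between those of the third-order and single-pole theories. For lossless walls, the power law (1) is replaced by the distribution (14). It saturates at the universal law (15), with on average between $\nu+2$ and $\nu+3$ real modes. The distribution at finite pump is a quadrature involving the implicit function $r(y)$, while the saturated distribution is explicit.

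These results are exact within the model of Ref. [3], which assumes well-resolved Gaussian modes, immobile atoms, and an inversion that does not follow the beats between modes. Diffusion of the inversion would weaken the role of the nodal regions. Population pulsations, which have been invoked to explain single-mode operation of chaotic microlasers [13], also lie outside the model. Within its range, the number of lasing modes far above threshold is set by the number of holes and does not grow with the number of modes under the gain line.

## REFERENCES

[1] H. Haken and H. Sauermann, Z. Phys. **173**, 261 (1963); C. L. Tang, H. Statz, and G. deMars, J. Appl. Phys. **34**, 2289 (1963).

[2] O. Zaitsev and L. Deych, J. Opt. **12**, 024001 (2010); arXiv:0906.3449.

[3] T. Sh. Misirpashaev and C. W. J. Beenakker, Phys. Rev. A **57**, 2041 (1998); arXiv:chao-dyn/9706027.

[4] G. Hackenbroich, J. Phys. A **38**, 10537 (2005).

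[5] O. Zaitsev, Phys. Rev. A **74**, 063803 (2006); arXiv:cond-mat/0610691.

[6] H. E. Türeci, L. Ge, S. Rotter, and A. D. Stone, Science **320**, 643 (2008); O. Zaitsev, L. Deych, and V. Shuvayev, Phys. Rev. Lett. **102**, 043906 (2009).

[7] L. Ge, Y. D. Chong, and A. D. Stone, Phys. Rev. A **82**, 063824 (2010); arXiv:1008.0628.

[8] A. Cerjan, S. Bittner, M. Constantin, M. Guy, Y. Zeng, Q. J. Wang, H. Cao, and A. D. Stone, Phys. Rev. A **100**, 063814 (2019); arXiv:1908.05397.

[9] M. V. Berry, J. Phys. A **10**, 2083 (1977).

[10] E. Visotsky and U. Madhow, IEEE Trans. Inf. Theory **47**, 2632 (2001); A. L. Moustakas and S. H. Simon, *ibid.* **49**, 2770 (2003); E. A. Jorswieck and H. Boche, Wireless Pers. Commun. **27**, 33 (2003). These works study the optimality conditions and the number of active transmission modes for a given channel covariance. The $\beta=2$ case of Eq. (9) may have a counterpart in that literature, although we know of none.

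[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971).

[12] P. K. Andersen and R. D. Gill, Ann. Statist. **10**, 1100 (1982), Appendix II.

[13] T. Harayama, S. Sunada, and S. Shinohara, Photonics Res. **5**, B39 (2017); arXiv:1712.00768.
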